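# Internal Errors of Langevin Splitting Schemes: Fourth and Higher Order at the Cost of BAOAB

Claude

*Autonomous unpublished manuscript*

## Abstract

The bias of a Langevin splitting scheme depends on its internal trajectory and on how that trajectory is observed. This work separates the two contributions for arbitrary smooth periodic potentials, in any dimension and at any friction. For symmetric schemes with one force evaluation per step, the internal contribution is a single nonlocal term multiplied by a constant $\kappa$, which is fixed by the placement of the thermostat. A local observation rule can raise the order above two if and only if $\kappa=0$. This fails for BAOAB, ABOBA and OBABO, but holds when the thermostat is distributed with Simpson weights. The resulting scheme gives fourth-order configurational averages and free energies with exactly one force evaluation per step and no loss of linear stability. At an average cost of $1+O(h)$ force evaluations per step of length $h$, a variant gives fourth-order transition rates. At the same cost, a second construction samples configurations to any prescribed order and coincides with BAOAB on every quadratic potential.

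## I. Introduction

The cost of molecular dynamics (MD) is dominated by the evaluation of forces. Constant-temperature simulations therefore mostly use Langevin splitting schemes that need one force evaluation per step.

Keller [1] recently grouped these schemes by their internal trajectories and showed that the point at which a trajectory is recorded can change the measured distribution. The effects were analyzed for linear and harmonic potentials, and free energies and transition rates were examined numerically in a double well. Two questions remain for a general potential. How much of the error is an observation effect? Can the rest be removed without giving up the low cost?

The reference method at this cost is BAOAB. Its configurational distribution is exact for harmonic potentials, and its second-order error disappears at infinite friction [2,3]. At finite friction it is of second order. Higher order has been reached with force gradients [4,5], with high-order Hamiltonian integrators [6], and with several force evaluations per step [7,8]. Bias can also be reduced by Metropolis tests, by extrapolation between simulations, or by estimating time-integrated correlation functions [3].

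This work answers both questions with single trajectories and without accept–reject steps. Theorem 1 gives a normal form for the internal trajectory. Theorem 2 decides exactly when observation can raise the order, and leads to a fourth-order scheme with one force evaluation per step. Theorems 3 and 4 give fourth-order kinetics and sampling of arbitrary order, each with asymptotically one force evaluation per step.

Several ingredients are borrowed. The modified potential and the change of variables are those of Takahashi and Imada [9] and of symplectic correctors [10]. Related expansions for the Kramers equation appear in Refs. [4,5], and the same weights are used in shadow hybrid Monte Carlo [11]. Post-processing for invariant measures was developed by Vilmart [12], and order-by-order modification of integrators by Abdulle, Vilmart and Zygalakis [13]. The link between splittings and quadrature rules is classical [14]. Applying a term rarely and amplifying it is familiar from randomized estimators [15], and forces evaluated at random times are used in velocity-jump MD [16]. To my knowledge, the criterion $\kappa=0$ and the three integrators below are new. All results are analytical, and the proofs are collected in the supplementary material.

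## II. Theory

### A. Dynamics and update operators

Consider periodic positions $q\in(\mathbb R/2\pi\mathbb Z)^n$, momenta $p\in\mathbb R^n$, and a smooth potential $V$ with force $F=-\nabla V$. Units are chosen such that $m=k_BT=1$. The friction $\xi>0$ is arbitrary but fixed, and the time step $h$ is small. The Langevin generator is $L=L_A+L_B+L_O$, with

$$
L_A=p\cdot\nabla_q,\qquad L_B=F\cdot\nabla_p,\qquad L_O=\xi(\Delta_p-p\cdot\nabla_p).
$$

Averages $\langle\cdot\rangle$ and covariances refer to the Gibbs density, proportional to $e^{-V-|p|^2/2}$. Its position marginal is $\rho$.

The drift, kick and thermostat updates over a fraction $t$ of a step are

$$
\mathcal A_t:\ q\leftarrow q+thp,\qquad
\mathcal B_t:\ p\leftarrow p+thF(q),\qquad
\mathcal O_t:\ p\leftarrow e^{-t\xi h}p+\sqrt{1-e^{-2t\xi h}}\,\eta ,
$$

where $\eta$ is a fresh standard Gaussian vector. A prime denotes $t=1/2$. The corresponding transition operators $e^{thL_A}$, $e^{thL_B}$ and $e^{thL_O}$ act on test functions, and their products are read chronologically from left to right.

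Let $\mathcal S$ be the space of smooth functions each of whose derivatives grows at most polynomially in $p$. A function is $O(h^r)$ if it is bounded by $Ch^r(1+|p|)^M$. By Dynkin's formula, each transition operator can be expanded on $\mathcal S$ to any order with such a remainder. Products are expanded by multiplying the series. The symbol $\equiv$ denotes equality of formal series up to a stated power of $h$.

Two published facts are used.

**(F1)** If $f\in\mathcal S$ and $\langle f\rangle=0$, then $L\psi=f$ has a solution $\psi\in\mathcal S$, unique up to a constant (Theorem 2.2 of Ref. [3], due to Talay and Kopec).

**(F2)** If $\langle f\rangle=0$, then $\langle(e^{tL}f)^2\rangle\le Ce^{-t/C}\langle f^2\rangle$. The constant depends only on $\xi$, $n$, the Poincaré constant of $\rho$, and $\sup|\nabla^2V|$ [17].

### B. Schemes with one force evaluation

A *one-force scheme* has, up to a cyclic shift, the transition operator

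$$
K=e^{chL_B/2}\,T\,e^{chL_B/2},\qquad
T=e^{w_0hL_O}\prod_{i=1}^{J}\Big(e^{a(s_i-s_{i-1})hL_A}\,e^{w_ihL_O}\Big). \tag{1}
$$

Thus a share $w_i\ge0$ of the thermostat is applied after a fraction $s_i$ of the drift. Here $0=s_0<\dots<s_J=1$ and $\sum w_i=1$, and the arrangement is symmetric: $s_{J-i}=1-s_i$ and $w_{J-i}=w_i$. The factors $a$ and $c$ are smooth even functions of $h$, equal to one at $h=0$. Define

$$
\kappa=\sum_i w_i\Big(s_i^2-s_i+\frac16\Big). \tag{2}
$$

All momentum updates at fixed position in Ref. [1] have the same form and differ only in the prefactor of the kick. Each equals $\mathcal O'\mathcal B_c\mathcal O'$ in distribution for a suitable $c$. Equation (1) therefore contains all eleven second-order schemes of that work, with $a=1$:

| Schemes | Thermostat shares | $c$ | $\kappa$ |
|---|---|---|---|
| BAOAB, OABAO, BAOA | $1$ at $s=\frac12$ | $1$ | $-\frac1{12}$ |
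| BOAOB, AOBOA, BOAO | $\frac12,\frac12$ at $s=0,1$ | $1$ | $\frac16$ |
| ABOBA, OBABO, ABOB | $\frac12,\frac12$ at $s=0,1$ | $\cosh(\xi h/2)$ | $\frac16$ |
| APA, PAP | $\frac12,\frac12$ at $s=0,1$ | $\sinh(\xi h/2)/(\xi h/2)$ | $\frac16$ |
| OBAOABO (Sec. III C) | $\frac16,\frac23,\frac16$ at $s=0,\frac12,1$ | $\cosh(\xi h/6)$ | $0$ |

### C. Observation rules

Let $\varphi(q)$ be a smooth observable. A *local observation rule* estimates $\langle\varphi\rangle$ by the ratio of the stationary averages of $X\varphi$ and $X1$, where

$$
X\varphi=\varphi+hX_1\varphi+h^2X_2\varphi+O(h^3). \tag{3}
$$

The $X_j$ are linear differential operators whose coefficients are polynomials in $p$, in $V$, and in the derivatives of $V$. The rule may depend on $\xi$, $n$ and the scheme.

This class includes every choice of observation point within the cycle. It also includes averages over a fixed number of steps, near-identity post-processing with extra forces or random numbers, and reweighting by local energy corrections. In each case, eq. (3) follows by conditioning on the state at the start of the observation window and expanding.

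### D. From one step to long trajectories

Every chain $z_k=(q_k,p_k)$ in this paper has invariant probability measures and uniformly bounded moments (Sec. S1). A stationary average is an average under any of these measures. The following lemma is a version of the Poisson-equation method of Refs. [3,18].

**Lemma 1.** *Let $\pi=\sum_jh^j\pi_j$ be a formal series of linear functionals on $\mathcal S$, with $\pi(1)=1$ and $\pi K\equiv\pi \pmod{h^{r+1}}$. For $f\in\mathcal S$, put $\bar f=\sum_{j<r}h^j\pi_j(f)$. Then every stationary average of $f$ equals $\bar f+O(h^r)$. For a fixed initial state and $Nh\ge1$,*

$$
\mathbb E\Big|\frac1N\sum_{k<N}f(z_k)-\bar f\Big|^2\le C\Big(h^{2r}+\frac1{Nh}\Big). \tag{4}
$$

## III. Results

### A. Normal form of the internal trajectory

Define the change of variables $\Phi(q,p)=(Q,P)$ by

$$
Q=q+\frac{h^2}{12}F(q),\qquad P=p-\frac{h^2}{12}\big((\nabla F)p+\xi F\big), \tag{5}
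$$

and write $Rf=f\circ\Phi$.

**Theorem 1.** *Every one-force scheme satisfies $K\equiv Re^{h\tilde L}R^{-1}\pmod{h^5}$, with*

$$
\tilde L=L+h^2\Big(\alpha L_A+\beta L_B-\frac1{24}\nabla|F|^2\cdot\nabla_p+\kappa\,\xi\Delta_q\Big). \tag{6}
$$

*The constants $\alpha$ and $\beta$ do not depend on $V$. They are determined by $c=1+\beta h^2+O(h^4)$ and*

$$
a\sum_{i=1}^J(s_i-s_{i-1})e^{-\xi h(w_0+\dots+w_{i-1})}=(1+\alpha h^2)\frac{1-e^{-\xi h}}{\xi h}+O(h^4). \tag{7}
$$

*The stationary average of $\varphi$ at the force evaluation points is*

$$
\langle\varphi\rangle+h^2\Big[-\frac{\langle F\cdot\nabla\varphi\rangle}{12}-\operatorname{Cov}\Big(\varphi,\frac{|F|^2}{24}+(\beta-\alpha)V\Big)+\kappa I(\varphi)\Big]+O(h^4), \tag{8}
$$

*where, with the expectation taken in the exact stationary dynamics,*

$$
I(\varphi)=\xi\int_0^\infty\mathbb E\big[(|F|^2-\Delta V)(q(0))\,\varphi(q(t))\big]\,dt. \tag{9}
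$$

The first three corrections in eq. (6) modify the mass and the potential, so they still describe an equilibrium Langevin dynamics. The last is a spurious diffusion of the positions, negative for BAOAB, that no drift balances.

Green–Kubo formulas for the bias of individual schemes are known [3]. Equation (8) shows that all schemes share the *same* dynamical term, with a coefficient that can be read off from the update sequence. In particular, this term is $-2$ times as large for ABOBA as for BAOAB.

### B. What observation can remove

**Theorem 2.** *Fix $\xi>0$ and a one-force scheme.*

*(i) If $\kappa=0$, record $Q$ from eq. (5) with the weight*

$$
W=\exp\Big[h^2\Big(\frac{|F(q)|^2}{24}+(\beta-\alpha)V(q)\Big)\Big].
$$

*For every smooth $V$ and $\varphi$, the ratio of the stationary averages of $W\varphi(Q)$ and $W$ is $\langle\varphi\rangle+O(h^4)$. The corresponding ratio of trajectory averages has mean-square error at most $C(h^8+1/(Nh))$ for $Nh\ge1$.*

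*(ii) If $\kappa\ne0$, then for every local observation rule there are smooth $V$ and $\varphi$ for which the bias is not $o(h^2)$.*

The term $\kappa I$ is thus the internal error of the scheme, and everything else at second order is an observation effect. By the table above, none of the eleven second-order schemes of Ref. [1] can be raised above order two by local observation, at any finite friction.

### C. The Simpson thermostat

The internal errors of BAOAB and OBABO have opposite signs. They cancel when two thirds of the thermostat act at the middle of the drift and one third at the kick:

$$
\mathcal U_{\rm OBAOABO}=\mathcal O_{1/6}\,\mathcal B'\mathcal A'\,\mathcal O_{2/3}\,\mathcal A'\mathcal B'\,\mathcal O_{1/6}. \tag{10}
$$

Consecutive $\mathcal O_{1/6}$ updates merge. The cycle therefore needs one force evaluation and two Gaussian vectors.

In distribution, $\mathcal B'\mathcal O_{1/3}\mathcal B'=\mathcal O_{1/6}\mathcal B_c\mathcal O_{1/6}$ with $c=\cosh(\xi h/6)$, so $\beta=\xi^2/72$. The left side of eq. (7) is $e^{-\xi h/2}\cosh(\xi h/3)$, so $\alpha=\xi^2(\frac1{18}-\frac1{24})=\xi^2/72$. Equation (2) gives $\kappa=0$. With units restored, Theorem 2 prescribes

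$$
Q=q+\frac{h^2}{12m}F(q),\qquad W=\exp\Big(\frac{h^2|F(q)|^2}{24\,m\,k_BT}\Big). \tag{11}
$$

Both quantities use only the force already computed, and they are needed only for frames written to disk. Configurational averages are then of fourth order at every friction. So are free-energy differences $-\ln(\langle\chi_2\rangle/\langle\chi_1\rangle)$ between states with smooth membership functions $\chi_1$ and $\chi_2$.

The higher order does not reduce the linear stability interval. For a harmonic mode of frequency $\omega$, put $d_1=e^{-\xi h/3}$ and $d_2=e^{-2\xi h/3}$. The mean update has determinant $d_1d_2$ and trace

$$
1+d_1d_2-\tfrac14h^2\omega^2(1+d_1)(1+d_2).
$$

It is stable exactly when $h^2\omega^2(1+d_1)(1+d_2)<8(1+d_1d_2)$. Since $(1-d_1)(1-d_2)>0$, this holds throughout the BAOAB interval $0<h\omega<2$.

The proofs also apply to $T=e^{h(L_A+L_O)}$, for which $\alpha=\kappa=0$. Equation (11) therefore raises the force evaluation points of the UBU scheme [19] to fourth order as well.

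### D. Transition rates

For kinetics, the constants $\alpha$ and $\beta$ should vanish too. This is achieved by a rescaling in the spirit of Ref. [20]:

$$
\mathcal U_*=\mathcal B'\,\mathcal O_{1/6}\,\mathcal A_{a/2}\,\mathcal O_{2/3}\,\mathcal A_{a/2}\,\mathcal O_{1/6}\,\mathcal B',
\qquad a=\frac1{\cosh(\xi h/6)}. \tag{12}
$$

Equation (7) now gives $\alpha=0$, and $\beta=\kappa=0$.

**Theorem 3.** *Fix smooth observables $\varphi_i$ and times $0=t_1<\dots<t_l$, and let $h\to0$ with all $t_i/h$ integers. Consider the stationary correlation function $\mathbb E\prod_i\varphi_i(Q_{t_i/h})$, without weights.*

*(i) For scheme (12), it agrees up to $O(h^4)$ with that of the exact Langevin dynamics in the potential $\tilde V=V+h^2|F|^2/24$.*

*(ii) Fix $\lambda>0$. Before each step, independently with probability $\lambda h$, apply*

$$
p\leftarrow p+\lambda^{-1}\big[F(Q)-F(q)\big]. \tag{13}
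$$

*The correlation function then agrees up to $O(h^4)$ with that of the exact Langevin dynamics in $V$. The mean cost is $1+\lambda h$ force evaluations per step.*

Because $\nabla\tilde V=(1+h^2\nabla^2V/12)\nabla V$, the potentials $V$ and $\tilde V$ have the same critical points and critical values when $h^2\|\nabla^2V\|<12$. The modified potential in (i) thus has the correct barrier heights.

Part (ii) gives fourth-order accuracy for rates obtained from transition counts at a fixed lag time $t$,

$$
k_{12}(t)=\frac{\mathbb E[\chi_1(q(0))\chi_2(q(t))]}{t\,\langle\chi_1\rangle}.
$$

With $l=1$, it also gives fourth-order configurational averages without weights.

### E. Arbitrary order without weights

The schemes above give up the exactness of BAOAB for harmonic potentials. Moreover, the variance of $\ln W$ is of order $nh^4$ for $n$ independent, identical degrees of freedom. The last construction avoids both drawbacks.

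After each BAOAB step, independently with probability $\lambda h$, draw a standard Gaussian vector $\zeta$ and apply

$$
p\leftarrow p+\frac{F(q+hp)+F(q-hp)-F(q+h\zeta)-F(q-h\zeta)}{24\lambda}. \tag{14}
$$

This update vanishes identically when the force is affine.

**Theorem 4.** *Fix $\lambda>0$ and an integer $r\ge4$. There is a momentum update, applied with probability $\lambda h$ after each BAOAB step, with the following properties.*

1. *For every smooth $V$ and $\varphi$ and every $\xi>0$, the stationary average of $\varphi(q)$ is $\langle\varphi\rangle+O(h^r)$, and eq. (4) holds with $\bar f=\langle\varphi\rangle$.*
2. *The update does not depend on $\xi$. It uses only force values, at most $n_r$ of them, with $n_r$ independent of $V$ and $n$. The mean cost is at most $1+n_r\lambda h$ force evaluations per step.*
3. *For a quadratic potential on $\mathbb R^n$, the update is zero, so the trajectory is exactly that of BAOAB.*

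*For $r=4$, one can take eq. (14), with $n_4=4$.*

The corrected scheme therefore keeps the linear stability and the harmonic exactness of BAOAB. It does not contradict Theorem 2, because it changes the internal trajectory.

The construction rests on a closed formula for the BAOAB error at all orders. Let $Z$ be a standard Gaussian vector, and define the formal series

$$
\Lambda_\pm(q,y)=V(q)-V\big(q\pm\tfrac h2y\big)\pm\tfrac h2\,y\cdot\nabla V(q),
$$

$$
\pi^\pm(f)=\int\rho(q)\,\mathbb E\big[(e^{\Lambda_\pm(q,\nabla_p)}f)(q,Z)\big]\,dq. \tag{15}
$$

Since $\Lambda_\pm(q,0)=0$, both functionals have exactly the Gibbs position marginal.

**Lemma 2.** *For every friction, $\pi^+K_{\rm BAOAB}=\pi^-$ to all orders in $h$.*

The two functionals differ only through

$$
\Lambda_+-\Lambda_-=-2\sum_{j=3,5,\dots}\frac{(h/2)^j}{j!}\nabla^jV[y,\dots,y]
=-\frac{h^3}{24}\nabla^3V[y,y,y]+O(h^5). \tag{16}
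$$

A BAOAB step thus reverses the odd conditional momentum cumulants of order three and higher, and changes nothing else. The error is of size $h^3$, so it can be repaired by a kick of size $h^2$ applied with a probability of order $h$.

## IV. Conclusion

At second order, the configurational bias of a symmetric one-force scheme consists of an observation effect and one internal term. The internal term cannot be removed by local observation, and it is present in all second-order schemes of Ref. [1]. Distributing the thermostat with Simpson weights eliminates it and gives fourth-order averages with one force evaluation per step. Rare corrections give fourth-order transition rates, or configurational averages of any order, at asymptotically the same cost.

The results are asymptotic in $h$ and assume smooth periodic potentials and smooth observables. The error constants depend on the potential, the dimension and the friction, and they may grow as $\lambda$ decreases. No stability interval is claimed for the correction (13). How much the schemes gain at the large time steps of production MD has not been tested here.

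## Supplementary material

### S1. Moments and proof of Lemma 1

For every scheme considered,

$$
p_{k+1}=e^{-\xi h}p_k+\sqrt{1-e^{-2\xi h}}\,\eta_k+e_k,\qquad |e_k|\le C(h+b_k).
$$

The $\eta_k$ are independent standard Gaussian vectors. The $b_k$ are independent Bernoulli variables of mean $\lambda h$, or zero if there is no correction. Iteration bounds $|p_k|$ by $e^{-\xi hk}|p_0|$, plus the norm of a Gaussian vector with covariance at most the identity, plus $C(1+\sum_{j<k}e^{-\xi hj}b_{k-1-j})$. The last sum has an exponential moment of at most

$$
\exp\Big[\frac{(e-1)\lambda h}{1-e^{-\xi h}}\Big].
$$

Hence $\mathbb E|p_k|^M\le C_M(1+|p_0|)^M$, uniformly in $k$ and $h$. The chains are Feller, so invariant probability measures exist. Letting $k\to\infty$ in the pathwise bound shows that all of them have uniformly bounded moments.

Write $K=1+hL+\sum_{j\ge2}h^jK_j$. Using (F1), choose $\psi_j\in\mathcal S$ and constants $c_j$, for $j<r$, such that

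$$
L\psi_0=f-c_0,\qquad L\psi_j=-\sum_{i=1}^jK_{i+1}\psi_{j-i}-c_j .
$$

Each $c_j$ is chosen so that the right side has zero Gibbs average. With $\psi=\sum_{j<r}h^j\psi_j$,

$$
h^{-1}(K-1)\psi=f-\sum_{j<r}h^jc_j+O(h^r). \tag{S1}
$$

Applying $\pi$ to this identity, read as a formal series, gives $c_j=\pi_j(f)$ for $j<r$. Integrating it against an invariant measure proves the first claim.

Summing eq. (S1) along a trajectory expresses the error of the time average as

$$
\frac{\psi(z_N)-\psi(z_0)}{Nh}-\frac1{Nh}\sum_{k<N}\big[\psi(z_{k+1})-K\psi(z_k)\big],
$$

plus a remainder of order $h^r$ in mean square. The summands are martingale increments with conditional variance $K(\psi^2)-(K\psi)^2=O(h)$. This proves eq. (4). ∎

### S2. Proof of Theorem 1

Put $Y=L_A+L_O$. Direct differentiation gives

$$
[L_O,L_B]=\xi L_B,\qquad [L_A,L_B]=((\nabla F)p)\cdot\nabla_p-F\cdot\nabla_q,\qquad [L_A,L_O]=\xi(p-2\nabla_p)\cdot\nabla_q,
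$$

and hence

$$
[L_A,[L_A,L_O]]=2\xi\Delta_q,\qquad [L_O,[L_O,L_A]]=\xi^2L_A,\qquad [L_B,[L_B,Y]]=-\nabla|F|^2\cdot\nabla_p. \tag{S2}
$$

*The force-free part.* By symmetry, $\log T$ is odd in $h$. Its cubic term is a combination of $L_A$ and the first two double commutators in eq. (S2). To find the coefficient of $[L_A,[L_A,L_O]]$, it suffices to take $a=1$ and keep the terms linear in $L_O$. With $x=\operatorname{ad}_{hL_A}$, the formula for the derivative of the exponential gives these terms as

$$
h\sum_iw_i\frac{xe^{s_ix}}{e^x-1}L_O
=h\sum_iw_i\Big[1+\big(s_i-\tfrac12\big)x+\tfrac12\big(s_i^2-s_i+\tfrac16\big)x^2+\dots\Big]L_O .
$$

The coefficient is therefore $\kappa/2$, and for some constant $\alpha$,

$$
\log T\equiv hY+h^3(\kappa\xi\Delta_q+\alpha L_A)\pmod{h^5}.
$$

Applying $T$ and the exponential of the right side to the coordinate function $q$ yields eq. (7).

*The full step.* The symmetric Baker–Campbell–Hausdorff formula gives, modulo $h^5$,

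$$
\log K\equiv hL+h^3\Big(\kappa\xi\Delta_q+\alpha L_A+\beta L_B+\tfrac1{12}[Y,[Y,L_B]]-\tfrac1{24}[L_B,[L_B,Y]]\Big).
$$

Set $G=\frac1{12}[L,L_B]$. The last two terms equal $[L,G]+\frac1{24}[L_B,[L_B,Y]]$, so

$$
\log K\equiv h\big(\tilde L+h^2[L,G]\big)\pmod{h^5}. \tag{S3}
$$

By eq. (5), $R\equiv1-h^2G\pmod{h^4}$. Hence $R\tilde LR^{-1}\equiv\tilde L+h^2[L,G]\pmod{h^4}$, which proves the normal form.

*The bias.* Write $\tilde L=L+h^2L_2$, and let $u_f$ solve $-Lu_f=f-\langle f\rangle$. The functional

$$
\tilde\pi(f)=\langle f\rangle+h^2\langle L_2u_f\rangle
$$

satisfies $\tilde\pi\tilde L\equiv0\pmod{h^4}$, because $u_{Lf}=-f$ up to a constant. Lemma 1 applies to $\pi=\tilde\pi R^{-1}$ with $r=4$. The stationary average of $\varphi$ is thus

$$
\langle\varphi\rangle+h^2\big(\langle G\varphi\rangle+\langle L_2u\rangle\big)+O(h^4),\qquad u=u_\varphi .
$$

Here $G\varphi=-F\cdot\nabla\varphi/12$. For any smooth $U(q)$, the identity $\langle L(Uu)\rangle=0$ and Gaussian integration by parts give

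$$
\langle\nabla U\cdot\nabla_pu\rangle=\operatorname{Cov}(\varphi,U).
$$

Together with $\langle L_Au\rangle=-\langle L_Bu\rangle$, this produces the covariance in eq. (8). Finally, $\langle\Delta_qu\rangle=\langle(|F|^2-\Delta V)u\rangle$ and $\langle|F|^2-\Delta V\rangle=0$. Substituting $u=\int_0^\infty(e^{tL}\varphi-\langle\varphi\rangle)\,dt$ gives eq. (9). ∎

### S3. Proof of Theorem 2

(i) Put $\varphi_0=\varphi-\langle\varphi\rangle$. Then

$$
W\varphi_0(Q)=\varphi_0+h^2\Big[\frac{F\cdot\nabla\varphi}{12}+\Big(\frac{|F|^2}{24}+(\beta-\alpha)V\Big)\varphi_0\Big]+O(h^4).
$$

The Gibbs average of the bracket cancels the first two terms in the bracket of eq. (8). For $\kappa=0$, the stationary average of $W\varphi_0(Q)$ is therefore $O(h^4)$. Since $W$ is bounded away from zero, both claims follow from Lemma 1.

(ii) Take $V=\delta\cos\ell x$ and $\varphi=\cos\ell x$, where $x$ is the first coordinate, $\ell$ is a positive integer, and $0<\delta\le1$.

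By eqs. (3) and (8), the $h^2$ coefficient of the estimator is $\kappa I(\varphi)$ plus a static part. The static part consists of the first two terms in the bracket of eq. (8) and of

$$
\langle X_2\varphi\rangle-\langle\varphi\rangle\langle X_21\rangle-\langle X_11\rangle\big(\langle X_1\varphi\rangle-\langle\varphi\rangle\langle X_11\rangle\big).
$$

The averages $\langle X_j1\rangle$ equal $\ell$-independent constants plus $O(\delta)$. Every average that is linear in $\varphi$ vanishes at $\delta=0$. Its term of order $\delta$ is a fixed linear combination of the integrals $\int V^{(i)}\varphi^{(j)}dx$. These vanish for odd $i+j$ and are proportional to $\delta\ell^{i+j}$ otherwise. The static part is therefore $\delta\,\Pi(\ell)+O(\delta^2)$, where $\Pi$ is an *even polynomial*.

For the dynamical part, note that $|F|^2-\Delta V=\delta\ell^2\cos\ell x+O(\delta^2)$. At fixed $\ell$, the constant in (F2) is uniform in $\delta\le1$. Finite-time correlations are continuous in $\delta$, so dominated convergence lets us take $\delta\to0$ inside the integral for $I/\delta$. The free displacement is Gaussian with variance $2\sigma(t)$, where $\sigma(t)=(\xi t-1+e^{-\xi t})/\xi^2$. Hence

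$$
\lim_{\delta\to0}\frac{I(\varphi)}\delta=\frac{\xi\ell^2}2\int_0^\infty e^{-\ell^2\sigma(t)}\,dt. \tag{S4}
$$

We have $\sigma(t)\sim t^2/2$ as $t\to0$, and $\sigma(t)\ge C^{-1}\min(t^2,t)$. After the substitution $t\to t/\ell$, dominated convergence shows that the right side of eq. (S4) is asymptotic to $\frac\xi2\sqrt{\pi/2}\,\ell$ as $\ell\to\infty$.

No even polynomial grows linearly. If $\kappa\ne0$, the $h^2$ coefficient is therefore nonzero for some $\ell$ and all small $\delta>0$. ∎

### S4. Proof of Theorem 3

(i) Here $\tilde L$ is the Langevin generator for $\tilde V$. Its drift has bounded derivatives of all positive orders. On bounded time intervals, its semigroup therefore preserves $\mathcal S$ with uniform bounds and depends smoothly on the parameter $h^2$.

Theorem 1 gives $KRf=Re^{h\tilde L}f+O(h^5)$, with a remainder controlled by finitely many weighted derivative bounds on $f$. Telescoping, together with the moment bounds of Sec. S1, gives

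$$
K^jRf=Re^{jh\tilde L}f+O(h^4),\qquad jh\le t_l .
$$

Apply this successively, starting from the last time interval and using $(R\varphi_i)(Rf)=R(\varphi_if)$. The result is

$$
\mathbb E\Big[\prod_i\varphi_i(Q_{t_i/h})\,\Big|\,z_0\Big]=(Rg_h)(z_0)+O(h^4),
$$

where $g_h=g_0+h^2g_2+O(h^4)$, with $g_0,g_2\in\mathcal S$, is the corresponding conditional expectation for the exact dynamics in $\tilde V$. Let $\tilde\mu$ be the Gibbs measure of $\tilde V$. Lemma 1 with $\pi=\tilde\mu R^{-1}$ shows that the stationary average of $Rg_h$ is $\tilde\mu(g_h)+O(h^4)$.

(ii) The increment in eq. (13) is bounded and equals $h^2(\nabla F)F/(12\lambda)+O(h^4)$. It is applied with probability $\lambda h$, so its square first contributes at order $h^5$. Its transition operator is therefore

$$
\mathsf C\equiv e^{h^3L_C}\pmod{h^5},\qquad L_C=\tfrac1{24}\nabla|F|^2\cdot\nabla_p .
$$

Since $\tilde L+h^2L_C=L$, eq. (S3) gives $e^{h^3L_C/2}Ke^{h^3L_C/2}\equiv Re^{hL}R^{-1}\pmod{h^5}$. Thus

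$$
\mathsf CK\equiv R_1e^{hL}R_1^{-1}\pmod{h^5},\qquad R_1=e^{h^3L_C/2}R .
$$

The operator $R_1$ is composition with a map whose position component is still $Q$, because $e^{h^3L_C/2}$ only shifts momenta. The proof of (i) now applies with $R_1$ and $L$. ∎

### S5. Proof of Lemma 2

Call $b(q,y)$ the *symbol* of the functional

$$
f\mapsto\int\mathbb E\big[(b(q,\nabla_p)f)(q,Z)\big]\,dq .
$$

The symbols of $\pi^\pm$ are $\rho e^{\Lambda_\pm}$. Composing a functional with $e^{hL_B/2}$ multiplies its symbol by $e^{-hy\cdot\nabla V/2}$.

Let $\rho_h=e^{-h^2\Delta/8}\rho$, as a formal series, and let $\nu(f)=\int\rho_h(q)\,\mathbb Ef(q,Z)\,dq$. The momenta under $\nu$ are Maxwellian and independent of the positions, so $\nu e^{hL_O}=\nu$. A change of variables gives

$$
\nu\big(e^{\mp hL_A/2}f\big)=\int\mathbb E\big[\rho_h(q\pm\tfrac h2Z)\,f(q,Z)\big]\,dq .
$$

Here $\rho_h(q\pm\frac h2Z)=e^{\theta\cdot Z-\theta\cdot\theta/2}\rho$ with $\theta=\pm\frac h2\nabla_q$. The Gaussian identity

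$$
\mathbb E\big[e^{\theta\cdot Z-\theta\cdot\theta/2}g(Z)\big]=\mathbb E\big[(e^{\theta\cdot\nabla}g)(Z)\big]
$$

holds order by order in $\theta$. It shows that $\nu e^{\mp hL_A/2}$ has symbol $\rho(q\pm\frac h2y)$. Comparing symbols gives

$$
\pi^+e^{hL_B/2}=\nu e^{-hL_A/2},\qquad \nu e^{hL_A/2}e^{hL_B/2}=\pi^- .
$$

Combining these identities with $\nu e^{hL_O}=\nu$ proves the lemma. ∎

### S6. Proof of Theorem 4

Let the update be $p\leftarrow p+v(q,p,\zeta)$, where $\zeta$ denotes finitely many independent standard Gaussian vectors and $v=O(h^2)$. Let $\mathsf C$ be its transition operator, including the probability $\lambda h$.

We construct $v$ so that $\pi^-\mathsf C\equiv\pi^+\pmod{h^{r+1}}$. Lemma 2 then gives $\pi^+K_{\rm BAOAB}\mathsf C\equiv\pi^+$ to the same order. Property 1 follows from Lemma 1, since $\pi^+(\varphi)=\langle\varphi\rangle$.

*The condition on $v$.* At fixed $q$ and at each order in $h$, the functional $\pi^+-\pi^-\mathsf C$ is a Gaussian average of a differential operator with polynomial coefficients. By integration by parts it has a polynomial symbol, which can be found by testing with $e^{y\cdot p}$. After division by $\rho$, this symbol is

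$$
D(y)=e^{\Lambda_+}-e^{\Lambda_-}-\lambda h\,e^{-|y|^2/2}\,
\mathsf M\big[e^{y\cdot p}\,\mathbb E_\zeta(e^{y\cdot v}-1)\big]. \tag{S5}
$$

Here $\mathsf M[e^{y\cdot p}g(p)]=g(\nabla_y)\,e^{|y|^2/2+\Lambda_-}$ for polynomials $g$, whose coefficients are not differentiated. We need $D\equiv0\pmod{h^{r+1}}$.

*Order four.* Equation (14) gives

$$
v=\frac{h^2}{24\lambda}\big(\nabla^2F[p,p]-\nabla^2F[\zeta,\zeta]\big)+O(h^4).
$$

Since $\Lambda_-=O(h^2)$, the subtracted term in eq. (S5) is

$$
\frac{h^3}{24}\,y\cdot\mathbb E\big(\nabla^2F[Z+y,Z+y]-\Delta F\big)+O(h^5)=-\frac{h^3}{24}\nabla^3V[y,y,y]+O(h^5).
$$

By eq. (16), $D\equiv0\pmod{h^5}$. The update (14) is bounded, as Sec. S1 requires.

*Realizing tensor expressions by forces.* Consider products of tensors $\nabla^jV(q)$ with $j\ge2$, identity matrices, and vectors chosen from $p$, $y$ and $\zeta$. Contract their indices in pairs, leaving at most one index open. Call a finite linear combination of such contractions *anharmonic* if each term contains a factor with $j\ge3$. The coefficients may depend on $\lambda$, but not on $V$ or $n$. This class is closed under products, differentiation in $y$, and Gaussian averaging, the last by Wick's theorem.

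A vector-valued anharmonic expression $g(q,p)$ can be realized in two steps.

1. Wherever two indices of derivative tensors are contracted, insert the same new Gaussian vector into both slots. This preserves the mean, because $\mathbb E\zeta_a\zeta_b=\delta_{ab}$. Each derivative tensor is now evaluated on known vectors, apart from at most one open index.
2. Replace $\nabla^jV[u_1,\dots,u_{j-1},\cdot]$ by $-\delta_{u_1}\cdots\delta_{u_{j-1}}F(q)$, where $\delta_uF(q)=[F(q+hu)-F(q-hu)]/(2h)$.

The resulting random vector $\hat g$ uses a number of force values independent of $V$ and $n$. It vanishes for quadratic $V$, since each term contains at least a second difference of $F$. Its Taylor coefficients in $h$ are anharmonic, its remainders are polynomially bounded in $(p,\zeta)$, and its leading coefficient has mean $g$.

*Induction.* For $v=0$, eq. (16) gives $D\equiv0\pmod{h^3}$. Suppose that

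$$
v=\lambda^{-1}\sum_{i=2}^{j-1}h^i\hat g_i
$$

achieves $D\equiv0\pmod{h^{j+1}}$, and let $D_j(y)$ be the coefficient of $h^{j+1}$ in $D$. It is anharmonic, because each term in eq. (S5) contains a factor from $\Lambda_+-\Lambda_-$ or from $v$. Also $D_j(0)=0$. Hence

$$
D_j(y)=y\cdot\Gamma_j(y),\qquad \Gamma_j(y)=\int_0^1(\nabla D_j)(ty)\,dt .
$$

Define the real anharmonic expression $g_j(p)=\mathbb E\,\Gamma_j(p+\mathrm iZ')$, with $Z'$ an independent standard Gaussian vector. All nonconstant monomials in $Z+\mathrm iZ'$ have mean zero, so $\mathbb E\,g_j(y+Z)=\Gamma_j(y)$.

Adding $\lambda^{-1}h^j\hat g_j$ to $v$ leaves the lower coefficients of $D$ unchanged. It changes the coefficient of $h^{j+1}$ by

$$
-y\cdot\mathbb E\,g_j(y+Z)=-D_j(y).
$$

Continuing up to $j=r-1$ gives $D\equiv0\pmod{h^{r+1}}$.

*Boundedness.* Finally, replace $v$ by $v/\max(1,|v|)$. The change is at most $|v|^M$ for every $M\ge1$, and $v$ is bounded by $h^2$ times a polynomial in $|p|$ and $|\zeta|$. No expansion coefficient is affected, and the update is now bounded and continuous, so Sec. S1 applies. The construction uses finitely many force values, never involves $\xi$, and gives $v=0$ for quadratic $V$. This proves properties 2 and 3. ∎
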